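\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\def\Q{\mathbf{Q}}\def\R{\mathbf{R}}\def\C{\mathbf{C}}\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}\def\P{\mathbf{P}}\def\E{\mathbf{E}}
\def\cA{\mathcal{A}}\def\cG{\mathcal{G}}\def\cT{\mathcal{T}}\def\cV{\mathcal{V}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\def\Nsat{N^{\mathrm{sat}}}

\begin{document}

\title[Failure probabilities for the characteristic polynomial]{How often is the characteristic polynomial of a random matrix reducible?}
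\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be the characteristic polynomial of an $n\times n$ matrix with independent entries from a fixed finitely supported law on $\Z$ of entropy $h>0$. Apart from matrices with a very sparse left or right eigenvector, which we count asymptotically, $\phi$ is reducible with probability at most $e^{-hn/2+o(n)}$, and $\Gal(\phi)\ngeq A_n$ with probability at most $e^{-hn/8+o(n)}$. For an explicit range of laws this gives an asymptotic formula for both probabilities. In place of the extended Riemann hypothesis we use only the zero-free half-plane announced by Cureton and Thorner.
\end{abstract}

\maketitle

\section{Introduction}

Fix a probability measure $\mu$ on $\Z$ whose support $\cA$ is finite and has at least two elements. Let $M$ be an $n\times n$ matrix with independent entries of law $\mu$, and let $\phi(t)=\det(t-M)$. Babai and Vu--Wood conjectured that $\phi$ is irreducible with probability $1-o(1)$. Eberhard~\cite{E} proved this when $\mu$ is uniform modulo a product of four distinct primes, and for every $\mu$ under the extended Riemann hypothesis (ERH). Under ERH he obtained
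\begin{equation}\label{eq:E}
 \P(\phi\text{ reducible})=O(e^{-cn}),\qquad
 \P(\Gal(\phi)\ngeq A_n)=O(e^{-cn^{1/2}}),
\end{equation}
with an unspecified $c=c(\mu)>0$. His argument needs only a fixed zero-free half-plane for Dedekind zeta functions, and one has recently been announced (Fact~\ref{qrh}). Our subject is the true size of the probabilities in \eqref{eq:E}.

The corresponding question for singularity is settled. By work of Tikhomirov~\cite{T}, Litvak--Tikhomirov~\cite{LT}, Jain--Sah--Sawhney~\cite{JSS} and Hu--Song--Wu~\cite{HSW}, almost all of the singularity probability comes from left or right kernel vectors $e_i$ and $e_i\pm e_j$. An eigenvector of this form makes $\phi$ reducible, and one exists with probability asymptotic to
\[
 \tau_n=2n\,\mu(0)^{n-1}+\iota\, n(n-1)\,\|\mu*\mu\|_2^2\,\|\mu\|_2^{2n-4},
\]
where $\iota=2$ if $\mu$ is symmetric about $0$ and $\iota=1$ otherwise. This suggests the following.

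\begin{conjecture}\label{conj}
Both probabilities in \eqref{eq:E} are $(1+o(1))\tau_n$.
\end{conjecture}

We prove this up to an error governed by the Shannon entropy
\[
 h=-\sum_{x\in\cA}\mu(x)\log\mu(x).
\]
When we say that $\Gal(\phi)$ is $m$-transitive or contains $A_n$, we include the assertion that $\phi$ has $n$ distinct roots.

\begin{theorem}\label{main}
For fixed $m\geq1$ and $\eps>0$,
\[
 \P(\Gal(\phi)\textup{ is not $m$-transitive})=(1+o(1))\tau_n+O(e^{-(h/(2m)-\eps)n}).
\]
In particular
\begin{align*}
 \P(\phi\textup{ reducible})&=(1+o(1))\tau_n+O(e^{-(h/2-\eps)n}),\\
 \P(\Gal(\phi)\ngeq A_n)&=(1+o(1))\tau_n+O(e^{-(h/8-\eps)n}).
\end{align*}
\end{theorem}

Thus $n^{1/2}$ in \eqref{eq:E} can be replaced by $n$, which is best possible. Put $\gamma=\max(\mu(0),\|\mu\|_2^2)$, so that $\tau_n=\gamma^{n+o(n)}$. Jensen's inequality gives $\gamma\geq e^{-h}$, so for every $\mu$ our two exponents are within factors $2$ and $8$ of the truth. For uniform $\pm1$ entries the theorem says that
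\begin{gather*}
 (3+o(1))n^22^{-n}\leq\P(\phi\text{ reducible})\leq 2^{-n/2+o(n)},\\
 \P(\Gal(\phi)\ngeq A_n)\leq 2^{-n/8+o(n)}.
\end{gather*}

The theorem proves Conjecture~\ref{conj} for reducibility whenever $\gamma>e^{-h/2}$, and in full whenever $\gamma>e^{-h/8}$. For example, if $\mu(1)=\alpha$ and $\mu(0)=1-\alpha$ then
\[
 \P(\phi\text{ reducible})=(2+o(1))\,n(1-\alpha)^{n-1}\qquad(0<\alpha\leq0.24),
\]
and the same formula holds for $\P(\Gal(\phi)\ngeq A_n)$ if $\alpha\leq1/1200$.

\subsection{Method}

Like \cite{E}, we start from the idea of Breuillard and Varj\'u~\cite{BV}: by the prime ideal theorem, an extra orbit of $\Gal(\phi)$ on $m$-tuples of roots causes an excess of $m$-tuples of roots modulo a typical prime. In \cite{E} this excess is detected by a first moment over very large primes, taken one at a time. We instead use primes of size $n^{O(1)}$, about $n/\log n$ at a time, and sieve with a square in the manner of Selberg.

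The small primes are what make the local problem tractable. We build up an eigenvector one prime at a time, and stop at the first moment when its inner product with a random row is not equidistributed. At that moment the density of the inner product is still at most $n^{O(1)}$, and elementary counting suffices.

Stopping at the first bad scale, and then studying a uniformly random vector at that scale, is the strategy of Tikhomirov's ``inversion of randomness''~\cite{T}, here moved from $\R$ to a chain of finite groups. The idea of conditioning on typical rows in order to reach the Shannon entropy comes from \cite{LT,JSS}.

\subsection{The local problem}

Throughout the paper
\[
 \ell=\lfloor\log\log n\rfloor,\qquad L=\ell^3.
\]
Let $\cT$ be the event that $M$ or $M^T$ has a complex eigenvector with at most $L$ nonzero coordinates. Let $\Psi\in\Z[t]$ be the product of the characteristic polynomials of all square matrices of size at most $L$ with entries in $\cA$. Its degree is $n^{o(1)}$ and its roots are $O(L)$.

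Fix integers $A,D\geq1$ and $\eta\in(0,1)$, and let $P=n^A$. A $\Z[t]$-module $\Gamma$ is \emph{$(D,\eta)$-admissible} if it is a direct sum of modules $\F_p[t]/(t-\lambda)^e$ with $P<p\leq2P$ and $\lambda\in\F_p$, each $p$-part has dimension at most $D$, and
\[
 |\Gamma|\leq e^{(1-\eta)hn}.
\]
The pairs $(p,\lambda)$ that occur are the \emph{eigenvalues} of $\Gamma$. We call $(p,\lambda)$ \emph{generic} if $\Psi(\lambda)\neq0$ in $\F_p$, and we call $\Gamma$ generic if all its eigenvalues are. Write $\F_{p,\lambda}=\F_p[t]/(t-\lambda)$.

A \emph{$\Gamma$-eigenvector} is a vector $v\in\Gamma^n$ with $Mv=tv$ whose coordinates generate $\Gamma$ as a group. Let $N(\Gamma)$ be the number of these. If $\Gamma=\bigoplus_i\F_{p_i,\lambda_i}$ is semisimple, a $\Gamma$-eigenvector is just a list of eigenvectors with the prescribed eigenvalues, linearly independent at each prime.

A quantity is \emph{negligible} if it is $O(e^{-Cn})$ for every constant $C$.

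\begin{theorem}\label{local}
There is an event $\cG$ with $\P(\cG^c)$ negligible such that the following hold uniformly for $(D,\eta)$-admissible $\Gamma$.
\begin{enumerate}[\upshape(a)]
 \item If $\Gamma$ is generic and semisimple, $\E[N(\Gamma)1_{\cG}]-1$ is negligible.
 \item For every $\Gamma$, $\E[N(\Gamma)1_{\cG\setminus\cT}]\leq2$.
\end{enumerate}
\end{theorem}

The numbers $\E N(\Gamma)$ are surjection moments in the sense of Wood~\cite{W}; see Shen~\cite{S} for fixed $\F_p[t]$-modules. The point of Theorem~\ref{local} is that $\Gamma$ may be almost as large as the entropy of a row allows, while the error is superexponentially small. Its proof uses nothing about zeta functions.

\subsection{Dependence on zero-free regions and CFSG}

Theorem~\ref{main} relies on the following statement.

\begin{fact}\label{qrh}
There is $\theta\in(0,1/2]$ such that no Dedekind zeta function has a zero with real part greater than $1-\theta$.
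\end{fact}

This is \cite[Theorem~1.1]{CT}, with $\theta=1/32$, which builds on \cite{O}. That work is a recent preprint with an accompanying Lean formalization, and we use only its statement. A reader who prefers may regard Fact~\ref{qrh} as a hypothesis, weaker than ERH. The value of $\theta$ does not affect our exponents.

The last formula in Theorem~\ref{main} is the case $m=4$: by the classification of finite simple groups, a $4$-transitive group of degree $n>24$ contains $A_n$ (see \cite[Section~7.3]{DM}).

\subsection{What is not proved}

We do not prove Conjecture~\ref{conj} for every $\mu$, and in particular not for uniform $\pm1$ entries. A sieve using moduli up to $Q$ saves $Q^{1/2}$, and a single row cannot equidistribute in a group much larger than $e^{hn}$. Closing the gap by our route would require Theorem~\ref{local} beyond that size. We also do not distinguish $A_n$ from $S_n$.

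\subsection{Notation}

We assume that $n$ is large. The constants $c,C>0$ and all implicit constants may depend on $\mu$ and the fixed parameters $m,\eps,A,D,\eta$, but not on $\Gamma$. The rows of $M$ are $X_1,\dots,X_n$, and $[n]=\{1,\dots,n\}$. For $x\in\R/\Z$ we write $\|x\|$ for the distance to $0$, $e(x)=e^{2\pi ix}$, and $\hat\mu(x)=\sum_a\mu(a)e(ax)$.

\section{Sparse eigenvectors}

In this section we identify the main term. If an eigenvector is supported on $J$, its eigenvalue is an eigenvalue of the principal submatrix $M_{JJ}$. Hence $\cT$ implies that $\phi$ is reducible.

\begin{proposition}\label{tau}
$\P(\cT)=(1+o(1))\tau_n$.
\end{proposition}
\begin{proof}
Let $\beta=\|\mu\|_2^2=\int_0^1|\hat\mu|^2$, and note that $\tau_n\geq c\gamma^n$. On $\cT$, take an eigenvector $v$ whose support $J$ is as small as possible; by symmetry say $Mv=\lambda v$. Then $v$ spans the space of $\lambda$-eigenvectors supported on $J$. So it is determined up to scale by $J$, $M_{JJ}$, $\lambda$, and at most $|J|$ vectors in $\cA^J$, and it belongs to a fixed list of $e^{o(n)}$ vectors. A given $v$ is an eigenvector with probability at most $\rho(v)^{n-|J|}$, where $\rho(v)=\P(X_1\cdot v=0)$.

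Suppose $|J|\geq3$. Apply a $\Q$-linear map $\C\to\Q$ taking three of the coordinates to nonzero integers $a_1,a_2,a_3$, and condition on the other entries of $X_1$. By H\"older's inequality,
\[
 \rho(v)\leq\int_0^1\prod_{i=1}^3|\hat\mu(a_ix)|\,dx\leq\int_0^1|\hat\mu|^3<\beta.
\]
Suppose $v=e_i-ae_j$ with $a\neq0$. Then $\rho(v)=\sum_x\mu(x)\mu(ax)\leq\beta$, and this sum takes finitely many values as $a$ varies. Equality holds only if multiplication by $a$ preserves $\mu$, that is, if $a=1$, or $a=-1$ and $\mu$ is symmetric.

Hence, up to probability $o(\tau_n)$, $\cT$ is the union of the events that $e_i$, $e_i-e_j$, or (for symmetric $\mu$) $e_i+e_j$ is a left or right eigenvector. The first has probability $\mu(0)^{n-1}$. The vector $e_i-e_j$ is a right eigenvector if and only if $M_{ki}=M_{kj}$ for $k\neq i,j$ and $M_{ii}+M_{ji}=M_{ij}+M_{jj}$. This has probability $\beta^{n-2}\|\mu*\mu\|_2^2$, and so does the event for $e_i+e_j$. These probabilities sum to $\tau_n$.

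It remains to bound the $O(n^4)$ pairwise intersections. A left and a right event occur together with probability at most $\gamma^{2(n-4)}$. For two events on the same side the bound is $(\gamma\|\mu\|_\infty)^{n-4}$ if the supports differ, and $\mu(0)^{2(n-2)}$ if they agree. The total is $o(\tau_n)$.
\end{proof}

Reduction modulo a large prime creates no further sparse eigenvectors.

\begin{lemma}\label{lift}
Let $p\geq n$ be prime. If $M$ or $M^T$ has an eigenvector over $\F_p$ with eigenvalue $\lambda$ and at most $L$ nonzero coordinates, then $(p,\lambda)$ is not generic and $\cT$ holds.
\end{lemma}
\begin{proof}
Say the vector is a right eigenvector supported on $J$. Then $\lambda$ is an eigenvalue of $M_{JJ}$, so $\Psi(\lambda)=0$. Stack the matrices $M_{J^cJ}M_{JJ}^i$ for $0\leq i<|J|$. The result has a nonzero kernel mod $p$. Its $|J|\times|J|$ minors have size at most $e^{O(L^3)}<p$, so they vanish over $\Z$. Its complex kernel is therefore nonzero, and is $M_{JJ}$-invariant by Cayley--Hamilton. An eigenvector of $M_{JJ}$ in this kernel is an eigenvector of $M$ supported on $J$.
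\end{proof}

\section{Global to local via a sieve}

In this section we deduce Theorem~\ref{main} from Theorem~\ref{local}. For a number field $K$, let $\Delta_K$ be the discriminant and $\pi_K(p)$ the number of prime ideals of norm $p$. Fact~\ref{qrh} gives
\begin{equation}\label{eq:pit}
 \sum_{p\leq x}\pi_K(p)\log p=x+O\bigl(x^{1-\theta/2}([K:\Q]+\log|\Delta_K|)\bigr),
\end{equation}
uniformly in $K$. This is the usual deduction from the explicit formula \cite[Theorem~7.1]{LO}, truncated at height $x^{1/2}$: every nontrivial zero has real part in $[\theta,1-\theta]$, and $O(\log|\Delta_K|+[K:\Q]\log(|u|+2))$ of them have ordinate in $[u,u+1]$. See also \cite[Theorem~1.1]{FSW}.

Take $D=2m$, $\eta$ small, and $A$ large. Let $k$ be the largest integer with $(2P)^{2mk}\leq e^{(1-\eta)hn}$, so that
\begin{equation}\label{eq:k}
 k=O(n/\log n),\qquad P^k=e^{(1-\eta)hn/(2m)+o(n)}.
\end{equation}
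Cut $(P,2P]$ into $k$ equal intervals. Let $\Av_j$ denote the average over primes $p$ in the $j$th interval, with weights proportional to $\log p$. By \eqref{eq:pit} for $K=\Q$, each weight is $O(n/P)$.

For $\psi\in\Z[t]$, let $\rho_r(\psi,p)$ be the number of $r$-tuples of distinct roots of $\psi$ in $\F_p$. Let $\orb_r(\psi)$ be the number of Galois orbits on $r$-tuples of distinct complex roots.

\begin{lemma}\label{orbits}
Let $\psi\in\Z[t]$ be monic and square-free, with degree at most $n$ and all roots $O(n)$. If $A$ is large in terms of $m$ and $\theta$, then uniformly for $r\leq m$ and $j\leq k$,
\[
 \Av_j\rho_r(\psi,p)=\orb_r(\psi)+o(1).
\]
\end{lemma}
\begin{proof}
We follow \cite{BV} and \cite[Section~3]{E}. If $p\nmid\disc\psi$ then $\rho_r(\psi,p)=\sum_\omega\pi_{\Q(\omega)}(p)$, with $\omega$ running over orbit representatives, because both sides count the tuples fixed by a Frobenius element. We have $\log|\disc\psi|\leq n^3$, so at most $n^3$ of our primes are excluded, and at these both sides are at most $n^m$.

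There are at most $n^m$ fields $\Q(\omega)$, each of degree at most $n^m$. Root discriminants are submultiplicative in composita, so $\log|\Delta_{\Q(\omega)}|\leq mn^{m+3}$. Applying \eqref{eq:pit} at both ends of the interval gives a total error of $O(n^{2m+4}P^{-\theta/2})$.
\end{proof}

There are three ways in which $\Gal(\phi)$ might fail to be $m$-transitive on $\cG\setminus\cT$.

\subsection{Roots of $\Psi$}
Let $\psi$ be an irreducible factor of $\Psi$. By Lemma~\ref{orbits}, each of the $k$ intervals contains a prime $p_j$ modulo which $\psi$ has a root $\lambda_j$. If $\psi\mid\phi$ then
\[
 N\Bigl(\bigoplus_j\F_{p_j,\lambda_j}\Bigr)\geq\prod_j(p_j-1)\geq P^k.
\]
By Theorem~\ref{local}(b) and a union bound over $\psi$,
\begin{equation}\label{eq:one}
 \P\bigl(\{\Res(\phi,\Psi)=0\}\cap\cG\setminus\cT\bigr)\leq n^{o(1)}P^{-k}.
\end{equation}

\subsection{Repeated roots}
Let
\[
 W_p=\frac1{p(p-1)}\sum_{\lambda\in\F_p}\Bigl(N(\F_{p,\lambda}^2)+N\bigl(\F_p[t]/(t-\lambda)^2\bigr)\Bigr).
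\]
If $(t-\lambda)^2$ divides $\phi$ mod $p$, then $M$ has an invariant plane killed by $(M-\lambda)^2$. This gives a $\Gamma$-eigenvector for one of the two modules displayed. Both have at least $p(p-1)$ automorphisms, so $W_p$ is at least the number of repeated roots of $\phi$ in $\F_p$.

Hence if $\psi^2\mid\phi$ for some irreducible $\psi$, Lemma~\ref{orbits} gives $\prod_j\Av_jW_p\geq2^{-k}$. On the other hand $N$ is multiplicative over distinct primes, so Theorem~\ref{local}(b) gives $\E[1_{\cG\setminus\cT}\prod_j\Av_jW_p]\leq2(2/P)^k$. Therefore
\begin{equation}\label{eq:two}
 \P\bigl(\{\disc\phi=0\}\cap\cG\setminus\cT\bigr)\leq2(4/P)^k.
\end{equation}

\subsection{Extra orbits}
For generic $(p,\lambda)$ let $Y_{p,\lambda}=N(\F_{p,\lambda})/(p-1)$, the number of lines in $\ker(M-\lambda)$ mod $p$. Let $Y^*_{p,\lambda}$ be independent Poisson variables with means $1/(p-1)$. The function $N$ is multiplicative on semisimple modules with no common eigenvalue, and
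\[
 Y_{p,\lambda}^2=\frac{N(\F_{p,\lambda}^2)}{(p-1)^2}+\frac{N(\F_{p,\lambda})}{p-1}.
\]
Consider a monomial in the $Y_{p,\lambda}$ with exponents at most $2$, degree at most $2m$ at each prime, and total degree at most $2mk$. It is a nonnegative combination of numbers $N(\Gamma)$, and the coefficients sum to the expectation of the same monomial in the $Y^*_{p,\lambda}$, which is at most $1$. By Theorem~\ref{local}(a), its expectation on $\cG$ differs negligibly from this Poisson expectation.

Now let
\[
 Z_p=\sum_{\substack{\lambda_1,\dots,\lambda_m\\\text{distinct and generic}}}Y_{p,\lambda_1}\cdots Y_{p,\lambda_m},
 \qquad
 F=\prod_{j=1}^k\Av_j(Z_p-z_p),
\]
where $z_p=\E Z_p^*$ and a star indicates that $Y$ is replaced by $Y^*$. The sum $\sum_\lambda Y^*_{p,\lambda}$ is Poisson with mean at most $p/(p-1)$, so $\E(Z_p^*)^2=O(1)$. Also $z_p\leq(p/(p-1))^m=1+o(1)$.

The polynomial $F^2$ consists of monomials of the kind just considered, and the absolute values of its coefficients sum to $e^{O(n)}$. Since the $Z_p^*$ are independent and each weight is $O(n/P)$,
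\[
 \E[F^21_{\cG}]=\E(F^*)^2+\text{negligible}\leq(Cn/P)^k.
\]

Suppose $\phi$ is square-free and coprime to $\Psi$, and that $\orb_m(\phi)\geq2$. At most $n^2$ primes divide $\Res(\phi,\Psi)$, and for all others $Z_p\geq\rho_m(\phi,p)$. By Lemma~\ref{orbits} every factor of $F$ is then at least $1/2$. So the probability that this happens and $\cG$ holds is at most $(4Cn/P)^k$.

Together with \eqref{eq:k}, \eqref{eq:one} and \eqref{eq:two}, this shows that
\[
 \P\bigl(\{\Gal(\phi)\text{ not $m$-transitive}\}\setminus\cT\bigr)
 \leq\exp\Bigl(-\Bigl(1-\frac1A\Bigr)(1-\eta)\frac{hn}{2m}+o(n)\Bigr).
\]
Theorem~\ref{main} follows from Proposition~\ref{tau} on taking $A$ large and $\eta$ small.

\section{The local problem, part 1: eigenvectors are saturated}

From now on \emph{admissible} means $(2D,\eta/2)$-admissible. The extra room will be used in Section~\ref{sec:trunc}.

Partition $[n]=I_1\cup I_2\cup I_3$ with $|I_2|=|I_3|=\lfloor\eta n/10\rfloor$. Call $x\in\cA^n$ \emph{typical} if
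\[
 \prod_{j\in I_a}\mu(x_j)\leq e^{-(1-\eta/10)h|I_a|}\qquad(a=1,3).
\]
By Hoeffding's inequality a row is typical with probability at least $1-e^{-cn}$. The law of a row conditioned to be typical is a product $\nu=\nu_1\otimes\mu^{\otimes I_2}\otimes\nu_3$, and for admissible $\Gamma$ we have
\begin{equation}\label{eq:nu}
 |\Gamma|\,\|\nu_1\|_\infty\leq1,\qquad\|\nu_3\|_\infty\leq e^{-cn},\qquad\|\nu-\mu^{\otimes n}\|_1\leq e^{-cn}.
\end{equation}

Let $s=\lfloor(\log\ell)^{1/2}\rfloor$, and let $\cG_0$ be the event that at most $s$ rows are atypical. Then $\P(\cG_0^c)\leq(ne^{-cn})^s$ is negligible. We condition on the set $R$ of atypical rows, assumed to have size at most $s$, and on the values of those rows. Write $\P'$ and $\E'$ for the conditional probability and expectation. The remaining rows are independent with law $\nu$, and all estimates below are uniform in the conditioning.

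For $v\in\Gamma^n$ and $b\in\Gamma$ let
\[
 f_v(b)=|\Gamma|\,\P_{X\sim\nu}(X\cdot v=b),\qquad
 w(v)=|\Gamma|^{|R|}\,1_{\{X_i\cdot v=tv_i\text{ for all }i\in R\}}.
\]
Write $\E_v$ for the average over $v\in\Gamma^n$. For any fixed set $\cV\subset\Gamma^n$,
\begin{equation}\label{eq:count}
 \E'\,|\{v\in\cV:Mv=tv\}|=\E_v\Bigl[1_{\cV}(v)\,w(v)\prod_{i\notin R}f_v(tv_i)\Bigr].
\end{equation}

Let $d\neq0$ be a difference of two elements of $\cA$. It is invertible on $\Gamma$, and for some $c_0>0$
\begin{equation}\label{eq:muhat}
 |\hat\mu(x)|\leq\exp(-c_0\|dx\|^2).
\end{equation}
By a character of $\Gamma$ we mean a group homomorphism $\xi:\Gamma\to\R/\Z$. Given $v$, put
\[
 q(\xi)=\sum_{j=1}^n\|\xi(v_j)\|^2,\qquad q_2(\xi)=\sum_{j\in I_2}\|\xi(v_j)\|^2.
\]
Both $q^{1/2}$ and $q_2^{1/2}$ satisfy the triangle inequality. Let
\[
 S(v)=\{\xi:q_2(\xi)<n/\ell\},\qquad
 \Lambda(v)=\sum_{\xi\in S(v)}e^{-c_0q(\xi)},\qquad
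 \kappa=e^{-n/\ell^2}.
\]
Borrowing the vocabulary of Maples~\cite{M} and \cite{E}, we call $v$ \emph{saturated} if
\begin{enumerate}[(S1)]
 \item $q_2(\xi)\geq4n/\ell$ for every $\xi\neq0$, and
 \item $\|f_v-1\|_\infty\leq\kappa$.
\end{enumerate}
By (S1) the coordinates of a saturated vector generate $\Gamma$. If $\Gamma=0$, the unique vector is saturated.

Let $\Gamma_0\leq\Gamma$ be a submodule of prime order. Call $v\in\Gamma^n$ \emph{critical} if its coordinates generate $\Gamma$, it is not saturated, and its image in $(\Gamma/\Gamma_0)^n$ is saturated. Let $B(\Gamma,\Gamma_0)$ be the number of critical $\Gamma$-eigenvectors, except that we put $B(\Gamma,\Gamma_0)=0$ if $\Gamma$ is not generic and $\cT$ holds.

\begin{theorem}\label{critical}
Uniformly for admissible $\Gamma$, $\E'B(\Gamma,\Gamma_0)$ is negligible.
\end{theorem}

We prove this in the rest of the section.

\subsection{Inversion of randomness}

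\begin{lemma}\label{conv}
Let $I\subset[n]$, let $\sigma$ be a probability measure on $\cA^I$, and let $g:\Gamma\to[0,\infty)$ have mean $\bar g$. For uniformly random $v\in\Gamma^I$, with probability at least $1-e^{-n^{6/5}}$,
\[
 \max_{b\in\Gamma}\sum_x\sigma(x)g(b-x\cdot v)\leq e^{n^{3/4}}\bigl(\bar g+\|\sigma\|_\infty\|g\|_\infty\bigr).
\]
\end{lemma}
\begin{proof}
Fix $b$ and let $r=\lfloor n^{1/2}\rfloor$. The $r$th moment of the sum is $\E\prod_{i=1}^rg(b-x_i\cdot v)$, where $x_1,\dots,x_r\sim\sigma$ are independent. Let $J$ be the set of $i$ for which $x_i$ is outside the rational span of $x_1,\dots,x_{i-1}$. A subspace of dimension at most $r$ contains at most $|\cA|^r$ points of $\cA^I$. So a given set $J$ occurs with probability at most $(|\cA|^r\|\sigma\|_\infty)^{r-|J|}$.

Fix the $x_i$. The matrix with rows $(x_i)_{i\in J}$ has a nonzero maximal minor $\Delta$, and $|\Delta|\leq e^{O(r\log r)}$. As $\Gamma$ is a group with at most $2D$ generators, the image of $v\mapsto(x_i\cdot v)_{i\in J}$ has index at most $|\Delta|^{2D}$ in $\Gamma^J$. Hence
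\[
 \E_v\prod_{i=1}^rg(b-x_i\cdot v)\leq|\Delta|^{2D}\,\bar g^{|J|}\,\|g\|_\infty^{r-|J|}.
\]
Summing over $J$, the moment is at most $e^{O(n)}(\bar g+\|\sigma\|_\infty\|g\|_\infty)^r$. By Markov's inequality and a union bound over $b$, the failure probability is at most $\exp(O(n)-rn^{3/4})$.
\end{proof}

Call $v\in\Gamma^n$ \emph{regular} if
\begin{enumerate}[(R1)]
 \item $\|f_v\|_\infty\leq2e^{n^{3/4}}$, and
 \item either $|S(v)|>2P$ or $\|f_v-1\|_\infty\leq\Lambda(v)-1+\kappa$.
\end{enumerate}

\begin{lemma}\label{regular}
The irregular vectors have density at most $2e^{-n^{6/5}}$ in $\Gamma^n$. The vectors that are not saturated have density at most $\ell^{-cn}$.
\end{lemma}
\begin{proof}
Let $f_1$ and $f_{12}$ be the densities, relative to the uniform measure on $\Gamma$, of the parts of $X\cdot v$ indexed by $I_1$ and $I_1\cup I_2$. Apply Lemma~\ref{conv} with $\sigma=\nu_1$ and $g=|\Gamma|1_{\{0\}}$. By \eqref{eq:nu} we may assume $\|f_1\|_\infty\leq2e^{n^{3/4}}$. The functions $f_{12}$ and $f_v$ are averages of translates of $f_1$, so they obey the same bound. This gives (R1).

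Fix the coordinates of $v$ in $I_1\cup I_2$. They determine $S=S(v)$, and we may assume $|S|\leq2P$. Write $f_{12}=f^\sharp+f^\flat$, where $f^\sharp$ is the part of the Fourier expansion on the characters $\xi$ with $d\xi\in S$. Then $\|f^\sharp\|_\infty\leq2P$, so $\|f^\flat\|_\infty\leq3e^{n^{3/4}}$. By \eqref{eq:muhat} and Parseval, the mean of $|f^\flat|$ is at most $e^{-c_0n/\ell}\|f_1\|_\infty$.

We obtain $f_v$ from $f_{12}$ by convolving with the law of the part of $X\cdot v$ indexed by $I_3$. Apply Lemma~\ref{conv} with $\sigma=\nu_3$ and $g=|f^\flat|$. Outside its exceptional set, $f^\flat$ contributes at most
\[
 3e^{2n^{3/4}}(e^{-c_0n/\ell}+e^{-cn})\leq\kappa/2
\]
to each value of $f_v$. The contribution of $f^\sharp$ is $1$ plus one term for each $\xi\neq0$ with $d\xi\in S$. By \eqref{eq:nu} and \eqref{eq:muhat} this term has modulus at most $e^{-c_0q(d\xi)}+e^{-cn}$. Since $2Pe^{-cn}\leq\kappa/2$, (R2) follows.

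A regular vector satisfying (S1) has $S(v)=\{0\}$, so it is saturated. It remains to bound the failure of (S1). For $\xi\neq0$ the values $\xi(v_j)$ are independent and uniform on a subgroup of $\R/\Z$ of order at least $n$, so $\E_ve^{-\ell\|\xi(v_j)\|^2}\leq C\ell^{-1/2}$. Hence $q_2(\xi)<4n/\ell$ with probability at most $e^{4n}(C\ell^{-1/2})^{|I_2|}$. Now sum over the $e^{O(n)}$ characters.
\end{proof}

We turn to Theorem~\ref{critical}. Let $p=|\Gamma_0|$, let $v$ be critical, and let $v'$ be its image in $(\Gamma/\Gamma_0)^n$. Then
\begin{equation}\label{eq:crit}
 \|f_v\|_\infty\leq p\|f_{v'}\|_\infty\leq4P,\qquad|S(v)|\leq p\leq2P.
\end{equation}
For the second bound, suppose two elements of $S(v)$ agree on $\Gamma_0$. Their difference is a character of $\Gamma/\Gamma_0$ with $q_2<4n/\ell$, so it is zero by (S1) for $v'$.

Define the \emph{mass} of $\cV\subset\Gamma^n$ to be $\E_v[1_{\cV}(v)\|f_v\|_\infty^n]$. We have $\|f_v\|_\infty\geq1$ and $w\leq e^{O(sn)}$, and $s=o(\log\ell)$. So by \eqref{eq:count} a set of mass at most $\ell^{-cn}$ contributes negligibly to $\E'B(\Gamma,\Gamma_0)$.

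By \eqref{eq:crit} and Lemma~\ref{regular}, the irregular critical vectors have mass at most $2(4P)^ne^{-n^{6/5}}$, which is small enough. Every regular critical vector satisfies
\begin{equation}\label{eq:Lambda}
 \|f_v\|_\infty\leq2\Lambda(v),
\end{equation}
and is of one of three types:
\begin{description}
 \item[sparse] for some $\xi\neq0$, fewer than $n^{1/2}$ of the values $\xi(v_j)$ are nonzero;
 \item[semi-saturated] $v$ is not sparse and $\Lambda(v)<2$;
 \item[unsaturated] $v$ is not sparse and $\Lambda(v)\geq2$.
\end{description}

\subsection{Sparse vectors}

Let $\xi$ witness sparsity. All multiples of $\xi$ lie in $S(v)$, on which restriction to $\Gamma_0$ is injective. So $\xi$ has order $p$ and $S(v)=\langle\xi\rangle$. Write $\xi(v_j)=y_j/p$ with $y\in\F_p^n$. Then $y\neq0$, because the coordinates of $v$ generate $\Gamma$.

Suppose first that $|\supp y|\geq\ell$. By H\"older's inequality,
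\[
 \Lambda(v)=\sum_{a\in\F_p}\prod_je^{-c_0\|ay_j/p\|^2}\leq\sum_{a\in\F_p}e^{-c_0\ell\|a/p\|^2}\leq Cp\,\ell^{-1/2}.
\]
There are $e^{O(n)}$ choices of $(\xi,y)$, and each defines a set of vectors $v$ of density $p^{-n}$. By \eqref{eq:Lambda} the total mass is at most $e^{O(n)}\ell^{-n/2}$.

Now suppose that $|\supp y|<\ell$ and $Mv=tv$. Let $t$ act on $\Gamma_0$ by the scalar $\lambda$. Then $\xi'=\xi\circ(t-\lambda)$ is a character of $\Gamma/\Gamma_0$ killed by $p$, and
\[
 \xi'(v_i)=((M-\lambda)y)_i/p.
\]
Since $\ell^{2\ell}<p$, Dirichlet's theorem gives $a\in\F_p^\times$ with $\|ay_j/p\|\leq\ell^{-2}$ for all $j$. Hence $\|a\xi'(v_i)\|\leq C/\ell$ for $i\notin\supp y$, and
\[
 q(a\xi')\leq\ell+C^2n/\ell^2<4n/\ell.
\]
By (S1) for $v'$ we get $\xi'=0$, so $My=\lambda y$. By Lemma~\ref{lift}, $\Gamma$ is not generic and $\cT$ holds. Such vectors are therefore not counted by $B(\Gamma,\Gamma_0)$.

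\subsection{Semi-saturated vectors}

Here $\|f_v\|_\infty\leq4$ by \eqref{eq:Lambda}, and $v$ is not saturated. By Lemma~\ref{regular} the mass is at most $4^n\ell^{-cn}$.

\subsection{Unsaturated vectors}

We show that almost all coordinates of $v$ lie in a small Bohr set, taken from a short list. The use of sumsets of large Fourier coefficients goes back to Hal\'asz~\cite{H}; compare also \cite{TV} and the containers of \cite{CM3}.

Let $u=C\log n$, with $C$ so large that $2Pe^{-c_0u}\leq1/2$. Let $S_0=\{\xi:q(\xi)\leq u\}$, a subset of $S(v)$. Then $2\leq\Lambda(v)\leq|S_0|+1/2$. Put $k=\lfloor n^{1/10}\rfloor$ and let $U$ be the $k$-fold sumset of $S_0$. We have $q\leq k^2u$ on $U$. In particular $U\subset S(v)$, so $|U|\leq2P$.

\emph{The set $U$ is large.} As $v$ is not sparse, the mean of $q$ over any subgroup of prime order is at least $n^{1/2}/16>k^2u$. So $U$ contains no nontrivial subgroup, and since $0\in U$ its stabilizer is trivial. By Kneser's theorem,
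\begin{equation}\label{eq:U}
 |U|\geq k(|S_0|-1)\geq k\Lambda(v)/4.
\end{equation}

\emph{The elements of $U$ have short descriptions.} Take a maximal sequence $\xi_1,\dots,\xi_r\in U$ for which the sums $\sum a_i\xi_i$ with $0\leq a_i\leq k$ are distinct. Then $r\leq10A$. Indeed, $10A+1$ such characters would give more than $2P$ distinct sums, each with $q=O(k^4u)<n/\ell$, contrary to \eqref{eq:crit}. By maximality every $\xi\in U$ satisfies
\[
 a\xi=a_1\xi_1+\dots+a_r\xi_r,\qquad1\leq a\leq k,\quad|a_i|\leq k.
\]
As $k<P$, the integer $a$ is invertible on $\Gamma$. So once $\xi_1,\dots,\xi_r$ are given, $U$ lies in a known set of size $n^{O(1)}$.

\emph{The Bohr set.} By Parseval, $|\sum_{\xi\in U}e(\xi(x))|<|U|/2$ for all $x\in\Gamma$ outside a set of density at most $4/|U|$. For such $x$, at least a tenth of the $\xi\in U$ have $\|\xi(x)\|>1/10$, because $0.9\cos(\pi/5)-0.1>1/2$. Sampling at random, we find a list $\Phi$ of $O(\log n)$ elements of $U$ for which
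\[
 \Gamma_\Phi=\{x\in\Gamma:\|\xi(x)\|\leq1/10\text{ for all }\xi\in\Phi\}
\]
has density $\delta_\Phi\leq4/|U|+0.9^{|\Phi|}\leq5/|U|$. By \eqref{eq:U},
\[
 \Lambda(v)\leq20/(k\delta_\Phi).
\]
The number of $j$ with $v_j\notin\Gamma_\Phi$ is at most $100|\Phi|k^2u$, which is less than $n_0=\lfloor n^{1/2}\rfloor$.

We can now count. There are at most $|\Gamma|^{10A}n^{O(\log n)}=e^{O(n)}$ possibilities for $\Phi$, and at most $2^n$ for a set of $n_0$ indices containing the exceptional ones. Given these, the possible vectors $v$ have density at most $\delta_\Phi^{n-n_0}$, and each satisfies
\[
 \|f_v\|_\infty^n\leq(4P)^{n_0}\bigl(40/(k\delta_\Phi)\bigr)^{n-n_0}.
\]
The total mass is at most $e^{O(n)}k^{-(n-n_0)}\leq n^{-cn}$. This completes the proof of Theorem~\ref{critical}.

\section{The local problem, part 2: counting eigenvectors}

In this section we prove Theorem~\ref{local}. An admissible module is a sum of at most $hn/\log P$ Jordan blocks, each with $O(P^2)$ possibilities. So there are $e^{O(n)}$ pairs $(\Gamma,\Gamma_0)$ up to isomorphism. Let $\cG$ be the event that $\cG_0$ holds and $B(\Gamma,\Gamma_0)=0$ for all of them. By Theorem~\ref{critical}, $\P'(\cG^c)$ is negligible, and hence so is $\P(\cG^c)$.

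Let $\Nsat(\Gamma)$ be the number of saturated $\Gamma$-eigenvectors. The composition factors of $\Gamma$ have prime order. So if a $\Gamma$-eigenvector is not saturated, its image in some quotient of $\Gamma$ is a critical eigenvector. Quotients inherit admissibility and genericity, and therefore
\begin{equation}\label{eq:NN}
 N(\Gamma)=\Nsat(\Gamma)\quad\text{on $\cG\setminus\cT$, and on all of $\cG$ if $\Gamma$ is generic.}
\end{equation}

\subsection{The upper bound}

For $J\subset[n]$ with $|J|\leq L$, consider the homomorphism
\begin{equation}\label{eq:map}
 \Gamma^n\to\Gamma^J,\qquad v\mapsto(X_i\cdot v-tv_i)_{i\in J}.
\end{equation}
It is surjective if the corresponding map is surjective for each composition factor $\F_{p,\lambda}$ of $\Gamma$. If this fails for $\F_{p,\lambda}$, then $M^T$ has a $\lambda$-eigenvector mod $p$ supported on $J$. So by Lemma~\ref{lift}, \eqref{eq:map} is surjective unless $\Gamma$ is not generic and $\cT$ holds.

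Take $J=R$. If \eqref{eq:map} is not surjective then $\P'(\cT)=1$. If it is, then $\E_vw(v)=1$, and \eqref{eq:count} and (S2) give
\begin{equation}\label{eq:upper}
 \E'\Nsat(\Gamma)\leq(1+\kappa)^n\leq2.
\end{equation}
With \eqref{eq:NN} this proves Theorem~\ref{local}(b).

\subsection{The main term}

The error in (S2) is too large to be used directly. It is reduced by an exact cancellation among any $L$ rows.

\begin{proposition}\label{mainterm}
If $\Gamma$ is admissible and generic, $\E'\Nsat(\Gamma)-1$ is negligible.
\end{proposition}
\begin{proof}
Now \eqref{eq:map} is surjective for all values of the rows. Apply this to $R\cup J$ and average over the rows in $J$. We obtain
\[
 \E_v\Bigl[w(v)\prod_{i\in J}f_v(tv_i)\Bigr]=1\qquad(J\subset R^c,\ |J|\leq L-s).
\]
Put $g_i(v)=f_v(tv_i)-1$. By inclusion--exclusion $\E_v[w\prod_{i\in J}g_i]=0$ for every nonempty such $J$. Hence $\E_v[w\Pi]=1$, where
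\[
 \Pi(v)=\sum_{J\subset R^c,\ |J|\leq L-s}\ \prod_{i\in J}g_i(v).
\]
If $v$ is saturated then
\[
 \Bigl|\prod_{i\notin R}f_v(tv_i)-\Pi(v)\Bigr|\leq\sum_{j>L-s}(n\kappa)^j\leq e^{-n\ell/2}.
\]
By \eqref{eq:count}, it remains to show that the vectors that are not saturated contribute negligibly to $\E_v[w\Pi]$.

We have $w\leq e^{O(sn)}$ and $|\Pi(v)|\leq(1+n\|f_v\|_\infty)^L$. The last bound is $e^{o(n)}$ for regular $v$ by (R1), and $e^{O(Ln)}$ for all $v$. By Lemma~\ref{regular} the contribution is at most
\[
 e^{O(sn)}\ell^{-cn}+e^{O(Ln)}e^{-n^{6/5}},
\]
which is negligible.
\end{proof}

\subsection{Large eigenspaces}\label{sec:trunc}

Let $\Gamma=\bigoplus_{i=1}^r\F_{p_i,\lambda_i}$ be generic and $(D,\eta)$-admissible. By \eqref{eq:NN} and Proposition~\ref{mainterm}, Theorem~\ref{local}(a) will follow once we show that $\E'[\Nsat(\Gamma)1_{\cG^c}]$ is negligible. For any constant $a$,
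\begin{equation}\label{eq:split}
 \E'[\Nsat(\Gamma)1_{\cG^c}]\leq e^{an}\P'(\cG^c)+\E'\bigl[\Nsat(\Gamma)1_{\{N(\Gamma)>e^{an}\}}\bigr],
\end{equation}
and the first term is negligible. We bound the second by passing to a slightly larger module.

Partition $[r]$ into $C_1=O(1)$ classes, in each of which the primes $p_i$ are distinct and have product at most $e^{\eta hn/2}$. If $J$ is a subset of a class, then
\[
 \Gamma(J)=\Gamma\oplus\bigoplus_{i\in J}\F_{p_i,\lambda_i}
\]
is admissible and generic. There are at most $2^r=e^{o(n)}$ such sets $J$.

Let $n_i$ be the dimension of $\ker(M-\lambda_i)$ mod $p_i$, so that $N(\Gamma)\leq\prod_ip_i^{n_i}$. Suppose $N(\Gamma)>e^{an}$. Then the product of $p_i^{n_i}$ over some class exceeds $e^{an/C_1}$. Let $J$ consist of the indices in that class with $n_i>D$. Every $\Gamma$-eigenvector extends to a $\Gamma(J)$-eigenvector in at least
\[
 \prod_{i\in J}(p_i^{n_i}-p_i^D)\geq\prod_{i\in J}p_i^{n_i-D}\geq e^{an/C_1-Dhn}
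\]
ways.

Take a saturated $\Gamma$-eigenvector. Either all these extensions are saturated, or, adding the new summands one at a time, we find that it is the image of a critical eigenvector for an intermediate module. Consequently
\[
 \Nsat(\Gamma)1_{\{N(\Gamma)>e^{an}\}}\leq\sum_J\Bigl(e^{Dhn-an/C_1}\Nsat(\Gamma(J))+\sum_{i\in J}B(\Gamma(J),\F_{p_i,\lambda_i})\Bigr),
\]
where $J$ runs over all subsets of classes and $\F_{p_i,\lambda_i}$ denotes the added summand. By \eqref{eq:upper} and Theorem~\ref{critical}, the expectation is at most $e^{Dhn-an/C_1+o(n)}$. Since $a$ is arbitrary, the left side of \eqref{eq:split} is negligible. This proves Theorem~\ref{local}, and with it Theorem~\ref{main}.

\end{document}
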